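\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\OK}{\cO_K}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OKb}{\cO_{\overline{K}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Canonical subgroups by Hensel's lemma]{Canonical subgroups of Barsotti-Tate groups by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

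\begin{abstract}
Let $G$ be a truncated Barsotti-Tate group of level $1$ over a complete discrete valuation ring of mixed characteristic $(0,p)$. Tian proved that, if the Hodge height of $G$ is less than $1/p$, a specified step of the Abbes-Saito filtration of $G$ lifts the kernel of Frobenius. We give a short elementary proof. Modulo $p$, the quotient of $G$ by the kernel of Frobenius has equations $T^p=UT$, where $U$ is the Hasse-Witt matrix. Hensel's lemma lifts the quotient map as a morphism of schemes, and two valuation estimates identify its fibre over the origin with the ramification subgroup. The proof applies to all primes and all residue fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $K$ be a complete discrete valuation field of characteristic $0$, with ring of integers $\OK$, residue characteristic $p>0$ and absolute ramification index $e$. Put $S=\Spec(\OK)$. The problem of the canonical subgroup is to lift to $S$ the kernel of Frobenius of a truncated Barsotti-Tate group whose reduction modulo $p$ is close to being ordinary. In dimension one it goes back to Lubin \cite{Lu} and Katz \cite{Kz}. For abelian schemes, Abbes and Mokrane \cite{AM} found the subgroup in the filtration defined by the ramification theory of Abbes and Saito \cite{AS}, and Andreatta and Gasbarri \cite{AG} gave another construction. Tian \cite{Ti} treated all truncated Barsotti-Tate groups of level $1$, and showed that the ramification subgroup does lift the kernel of Frobenius. The purpose of this article is to prove his theorem by a direct computation in the affine algebra of the group.

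\subsection{}\label{hodge}
Let $v_p$ be the valuation of $K$ with $v_p(p)=1$. An index $1$ will indicate reduction modulo $p$, and an index $s$ the special fibre. Let $G$ be a truncated Barsotti-Tate group of level $1$ over $S$, of height $h$ and dimension $d=\dim\Lie(G_s)$, and let $G^\vee$ be its Cartier dual. The $\OK/p$-module
\[
\Lie(G_1^\vee)=\Hom(G_1,\G_a)
\]
is free of rank $n=h-d$, and composition with the Frobenius of $\G_a$ acts on it semi-linearly. Lift a matrix of this operator to $U\in M_n(\OK)$. The \emph{Hodge height} of $G$ is $w=\min\{v_p(\det U),1\}$.

\subsection{}
We write $(G^b)$ for the Abbes-Saito filtration of $G$ by finite flat closed subgroup schemes, indexed as in \cite{AM} and \cite{Ti}, and $G^{b+}=\bigcup_{b'>b}G^{b'}$. Its definition is recalled in \ref{tubes}. The following is (\cite{Ti} Theorem 1.4), where it is assumed in addition that $p\geq3$ and that the residue field is perfect.

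\begin{thm}\label{main}
Let $G$ be a truncated Barsotti-Tate group of level $1$ and dimension $d$ over $S$, with Hodge height $w<1/p$. Put $j=e/(p-1)$. Then

\emph{(i)} $G^{j+}$ is locally free of rank $p^d$ over $S$;

\emph{(ii)} $(G^{j+})_s$ is the kernel of the Frobenius of $G_s$.
\end{thm}

Our argument gives, with no additional work, the following sharper form, which is due to Hattori (\cite{Ha1} Theorem 3.1, and \cite{Ha2} for $p=2$).

\begin{thm}\label{main2}
Let $G$ be a truncated Barsotti-Tate group of level $1$ and dimension $d$ over $S$, with Hodge height $w<1/2$. Let $\mu\in\OK$ have valuation $1-w$. Then, for the rational numbers $a$ with
\[
\frac{pw}{p-1}<a\leq\frac{p(1-w)}{p-1},
\]
the subgroup scheme $G^{ea}$ is independent of $a$ and locally free of rank $p^d$ over $S$, and its reduction modulo $\mu$ is the kernel of the Frobenius of $G\otimes\OK/\mu$.
\end{thm}

\subsection{}
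The earlier proofs of Theorem \ref{main} known to us all pass through a substantial theory. Tian embeds $G$ in an abelian scheme and uses $p$-adic vanishing cycles, syntomic complexes and congruence groups. Fargues \cite{Fa} gives a local proof, based on a study of the Hodge-Tate map. Hattori \cite{Ha1} uses the Breuil-Kisin classification and a comparison with ramification in equal characteristic. Canonical subgroups have also been constructed without reference to the Abbes-Saito filtration: by Rabinoff \cite{Ra} with displays and tropical geometry, by Scholze \cite{Sc} with Illusie's deformation theory, and by Nath \cite{Na} with prismatic Dieudonn\'e theory.

We use none of these. Besides the definition of the filtration, we quote only the first properties of truncated Barsotti-Tate groups and the structure of group schemes killed by Frobenius, both stated in \ref{facts}. In particular, we do not extend $G$ to a $p$-divisible group, nor compare the Hodge heights of $G$ and $G^\vee$. The duality theorem (\cite{Ti} Theorem 1.6), on which Tian's proof of (ii) rests, is not needed, and we do not reprove it.

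\subsection{}
The proof uses the finite $S$-scheme $Y$ with equations $T^p=UT$. Its reduction $Y_1$ is the quotient of $G_1$ by the kernel of Frobenius. We construct a morphism of schemes $t\colon G\to Y$ which agrees with the quotient map modulo $p/\det U$, and put $C=t^{-1}(0)$. In the range of Theorem \ref{main2}, the points of $C$ all lie in one connected component of its tubular neighborhood, whereas the origin of $Y$ is separated from the other points of $Y$. Functoriality then forces $C=G^{ea}$.

The closest precedent for the construction of $t$ is (\cite{Sc} 3.2.1). The idea of lifting the quotient by the kernel of Frobenius, at the cost of one factor of the Hasse invariant in the congruence, comes from there. Scholze lifts a homomorphism of group schemes, which calls for deformation theory. We lift only a morphism of schemes, and the group structure of $C$ comes from the filtration. Valuation estimates for equations of the type $T^p=UT$ are standard in the subject; see \cite{AM}, \cite{AG} and above all \cite{Ha1}, where they are applied in equal characteristic to equations obtained from a Breuil-Kisin module. What we add is the observation that the single morphism $t$ makes such estimates apply directly to $G$.

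\subsection{}
Section 2 recalls the filtration and proves the two estimates. Section 3 describes the quotient map modulo $p$, and Section 4 lifts it. The theorems are deduced in Section 5.

\subsection{Notation}\label{notation}
We fix a uniformizer $\pi$ of $K$ and an algebraic closure $\Kb$, to which we extend $v_p$. We put $R=\OK/p$, and write $\cO(Z)$ for the ring of an affine scheme $Z$. Products and powers of vectors are taken coordinate by coordinate; thus $x^p=(x_1^p,\dots,x_m^p)$. For $x\in\Kb^m$ we put $v_p(x)=\min_i v_p(x_i)$. The adjugate of a square matrix $U$ is denoted by $U'$, so that $UU'=U'U=\det U$.

\section{Ramification theory of pointed finite flat schemes over $S$}

\subsection{}\label{tubes}
Let $Z$ be a finite flat $S$-scheme which is \emph{pointed}, that is, endowed with a section $0$. Choose a closed immersion $Z\to\A^m_S$ taking $0$ to the origin, and let $I$ be its ideal. For a rational number $a>0$, the \emph{tubular neighborhood} $X^a$ is the affinoid subdomain of the closed unit polydisc given by
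\[
X^a(\Kb)=\{x\in\OKb^m\ ;\ v_p(f(x))\geq a\ \text{ for all } f\in I\}.
\]
We denote by $Z^{(a)}$ the set of points of $Z(\Kb)$ lying in the same geometric connected component of $X^a$ as the origin.

A morphism of pointed schemes $u\colon Z\to Z'$ extends to a polynomial map over $\OK$ between the ambient affine spaces. This map fixes the origin and pulls back the ideal of $Z'$ into $I$, so it sends $X^a$ into the tubular neighborhood of $Z'$. Hence
\begin{equation}\label{funct}
u\bigl(Z^{(a)}\bigr)\subset Z'^{(a)}.
\end{equation}
Taking for $u$ the identity shows that $Z^{(a)}$ does not depend on the immersion.

If $G$ is a finite flat commutative group scheme over $S$, pointed by its unit section, then $G^{(a)}$ is a Galois-stable subgroup of $G(\Kb)$, and $G^{ea}$ is by definition its schematic closure in $G$ (\cite{AM} 2.3). The factor $e$ appears because \cite{AM} and \cite{Ti} use the valuation $ev_p$.

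\begin{lemma}\label{separate}
Let $U\in M_n(\OK)$ be a matrix whose determinant has finite valuation $w$. Put
\[
\Phi(T)=T^p-UT,\qquad Y=\Spec\bigl(\OK[T_1,\dots,T_n]/(\Phi_1,\dots,\Phi_n)\bigr),
\]
and let $Y$ be pointed by $T=0$. Then

\emph{(i)} every non-zero $x\in Y(\Kb)$ satisfies $v_p(x)\leq w/(p-1)$;

\emph{(ii)} $Y^{(a)}=\{0\}$ for $a>pw/(p-1)$.
\end{lemma}

\begin{proof}
The $\Phi_i$ have leading terms $T_i^p$, so $\cO(Y)$ is free of rank $p^n$ over $\OK$. Let $x\in\OKb^n$ be non-zero. From $U'Ux=(\det U)x$ we get $v_p(Ux)\leq w+v_p(x)$. If $v_p(x)>w/(p-1)$, then $v_p(x^p)=pv_p(x)>w+v_p(x)$, and therefore
\[
v_p(\Phi(x))=v_p(Ux)\leq w+v_p(x)<\infty.
\]
This proves (i). It also shows that every point of the tubular neighborhood $X^a$ of $Y$ satisfies $v_p(x)\leq w/(p-1)$ or $v_p(x)\geq a-w$. Thus $X^a$ is covered by its affinoid subdomains
\[
D=\{v_p(x)\geq a-w\},\qquad D_i=\{v_p(x_i)\leq w/(p-1)\}\quad(1\leq i\leq n).
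\]
Under the hypothesis of (ii) we have $a-w>w/(p-1)$, so $D$ meets none of the $D_i$. The component of the origin is then contained in $D$, and by (i) the only point of $Y(\Kb)$ in $D$ is $0$.
\end{proof}

\begin{lemma}\label{connect}
Let $Z$ be a pointed finite flat $S$-scheme and $\mu$ a non-zero element of $\pi\OK$. Assume that there is an isomorphism of $\OK$-algebras
\[
\cO(Z)/\mu\simeq(\OK/\mu)[X_1,\dots,X_d]/(X_1^p,\dots,X_d^p)
\]
under which the section $0$ is given by $X=0$. Then $Z^{(a)}=Z(\Kb)$ for $0<a\leq pv_p(\mu)/(p-1)$.
\end{lemma}

\begin{proof}
Lift the $X_i$ to functions on $Z$ vanishing along $0$. By Nakayama's lemma they define a closed immersion $Z\to\A^d_S$. Its ideal $I$ satisfies $I+(\mu)=(X_1^p,\dots,X_d^p)+(\mu)$. Intersecting with the ideal $\fa=(X_1,\dots,X_d)$, which contains $I$ and the $X_i^p$, we obtain
\begin{equation}\label{ideal}
I+\mu\fa=(X_1^p,\dots,X_d^p)+\mu\fa.
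\end{equation}
Put $r=v_p(\mu)/(p-1)$, and let $D$ be the closed polydisc $\{v_p(x)\geq r\}$. If $x\in Z(\Kb)$, then \eqref{ideal} gives $pv_p(x)\geq v_p(\mu)+v_p(x)$, so $x\in D$. If $x\in D$ and $f\in I$, then \eqref{ideal} gives
\[
v_p(f(x))\geq\min\{pr,\ v_p(\mu)+r\}=pr\geq a.
\]
Hence $Z(\Kb)\subset D\subset X^a$, and $D$ is geometrically connected.
\end{proof}

\section{The quotient by the kernel of Frobenius}

\subsection{}\label{facts}
From now on, $G=\Spec(A)$ is a truncated Barsotti-Tate group of level $1$, height $h$ and dimension $d$ over $S$, and $n=h-d$. We denote by $F$ and $V$ the Frobenius and the Verschiebung, and by $\omega$ the module of invariant differentials. We shall use two classical facts.

(a) (\cite{Il} \S1 and 2.2.1) The $R$-modules $\omega_{G_1}$ and $\omega_{G_1^\vee}$ are free of ranks $d$ and $n$. The kernel $N$ of $F\colon G_1\to G_1^{(p)}$ is the image, as an fppf sheaf, of $V\colon G_1^{(p)}\to G_1$.

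(b) (\cite{Ga} 7.2 and 7.4) Let $H$ be a finite commutative group scheme over $R$, killed by $F$, with $\omega_H$ free of rank $m$. Then
\[
\cO(H)\simeq R[X_1,\dots,X_m]/(X_1^p,\dots,X_m^p),
\]
with unit section $X=0$. Moreover, $\cO(H^\vee)$ is the restricted enveloping algebra of $\Lie(H)$. Explicitly, $\Lie(H)$ is the module of primitive elements of $\cO(H^\vee)$; if $y=(y_1,\dots,y_m)$ is a basis of it and $y^p=Wy$ with $W\in M_m(R)$, then $T\mapsto y$ induces an isomorphism $R[T]/(T^p-WT)\simeq\cO(H^\vee)$.

The ideal of a Frobenius kernel lies in the square of the augmentation ideal, so a group and its Frobenius kernel have the same $\omega$. By (a), we may therefore apply (b) to $N$ with $m=d$, and to the kernel of Frobenius of $G_1^\vee$ with $m=n$.

\subsection{}\label{coord}
Let $J$ be the augmentation ideal of $A$. The module $\Hom(G_1,\G_a)$ consists of the primitive elements of $A/p$, and the operator of \ref{hodge} raises them to the $p$-th power. Choose a basis of this module, and lift it to $y=(y_1,\dots,y_n)\in J^{\oplus n}$. There is a matrix $U\in M_n(\OK)$ such that
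\begin{equation}\label{approx}
y^p\equiv Uy\pmod{pA}.
\end{equation}
We assume that the Hodge height $w$ is less than $1$, so that $v_p(\det U)=w$. Let $\Phi$ and $Y$ be attached to $U$ as in Lemma \ref{separate}. By \eqref{approx}, $y$ defines a morphism $\bar y\colon G_1\to Y_1$.

\begin{lemma}\label{quotient}
The morphism $\bar y\colon G_1\to Y_1$ is finite locally free of degree $p^d$, and its fibre over $0$ is $N$.
\end{lemma}

\begin{proof}
Let $H$ be the kernel of Frobenius of $G_1^\vee$; it is finite flat over $R$ by \ref{facts}(b). Let $q\colon G_1\to H^\vee$ be the faithfully flat homomorphism dual to its inclusion. Since $\Lie(H)=\Lie(G_1^\vee)$, the injection $q^*\colon\cO(H^\vee)\to A/p$ is bijective on primitive elements. So \ref{facts}(b) identifies $H^\vee$ with $Y_1$, and $q$ with $\bar y$.

The Frobenius of $G_1^\vee$ is the projection onto $G_1^\vee/H$ followed by a closed immersion. By Cartier duality, the Verschiebung of $G_1$ is a faithfully flat map onto $(G_1^\vee/H)^\vee=\Ker q$ followed by the inclusion. Thus $\Ker q=\im V=N$, and $q$ is a torsor under $N$, which has rank $p^d$.
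\end{proof}

\section{Lifting the quotient map}

\subsection{}\label{assump}
We keep the notation of \ref{coord}, and assume in this section that $w<(p-1)/p$. We put $\mu=p/\det U$, an element of $\OK$ of valuation $1-w>1/p$.

\begin{prop}\label{hensel}
There exists $t\in J^{\oplus n}$ such that $\Phi(t)=0$ and $t\equiv y\pmod{\mu A}$.
\end{prop}

\begin{proof}
As $A=\OK\oplus J$, we may write \eqref{approx} as $\Phi(y)=pr$ with $r\in J^{\oplus n}$. We look for $t$ in the form $y+\mu U'z$ with $z\in J^{\oplus n}$. Since $\mu UU'=p$, we have
\[
\Phi(y+\mu U'z)=pr-pz+\sum_{i=1}^{p}\binom pi\mu^i\,y^{p-i}(U'z)^i.
\]
Each coefficient $\binom pi\mu^i$ has valuation greater than $1$: for $i<p$ because $p$ divides $\binom pi$, and for $i=p$ because $v_p(\mu)>1/p$. So the sum equals $p\pi Q(z)$, where $Q$ is an $n$-tuple of polynomials over $A$ without constant term. It remains to solve
\[
z=r+\pi Q(z).
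\]
The right hand side is a contraction of the $\pi$-adically complete module $J^{\oplus n}$, hence has a fixed point.
\end{proof}

We regard $t$ as a morphism of pointed $S$-schemes $G\to Y$, and define
\[
C=t^{-1}(0)=\Spec\bigl(A/(t_1,\dots,t_n)\bigr).
\]
It is a closed subscheme of $G$ containing the unit section.

\begin{cor}\label{flat}
The scheme $C$ is finite flat of rank $p^d$ over $S$, and $C\otimes\OK/\mu=N\otimes\OK/\mu$ as closed subschemes of $G\otimes\OK/\mu$.
\end{cor}

\begin{proof}
The morphisms $t$ and $\bar y$ agree modulo $\mu$, so the second assertion follows from Lemma \ref{quotient}. Put $B=\cO(Y)$, and view $A$ as a $B$-algebra through $t$. By the same lemma, $A/\pi$ is locally free of rank $p^d$ over the artinian ring $B/\pi$, hence free. Lifting a basis gives a $B$-linear map $B^{\oplus p^d}\to A$, which is surjective by Nakayama's lemma. Both sides are free of rank $p^{n+d}=p^h$ over $\OK$, so the map is bijective. Therefore $t$ is finite free of degree $p^d$, and so is its base change $C\to S$.
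\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{\textit{Proof of Theorem \ref{main2}}}
Since $w<1/2\leq(p-1)/p$, the results of Section 4 apply, and we may take $\mu=p/\det U$. By Corollary \ref{flat} and \ref{facts}(b) for $N$, the pointed scheme $C$ satisfies the hypothesis of Lemma \ref{connect}. As $a\leq p(1-w)/(p-1)$, we get $C^{(a)}=C(\Kb)$. As $a>pw/(p-1)$, Lemma \ref{separate}(ii) gives $Y^{(a)}=\{0\}$. Applying \eqref{funct} to the inclusion $C\to G$ and to $t\colon G\to Y$, we find
\[
C(\Kb)=C^{(a)}\subset G^{(a)}\subset t^{-1}\bigl(Y^{(a)}\bigr)=C(\Kb).
\]
So $C$ and $G^{ea}$ have the same $\Kb$-points. They then have the same generic fibre, because $G\otimes K$ is \'etale, and they coincide, because both are closed in $G$ and flat over $S$. The theorem now follows from Corollary \ref{flat}. \qed

\subsection{\textit{Proof of Theorem \ref{main}}}
If $w<1/p$, then $w<1/2$ and $pw<1\leq p-1<p(1-w)$, so that
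\[
\frac{pw}{p-1}<\frac1{p-1}<\frac{p(1-w)}{p-1}.
\]
Hence Theorem \ref{main2} applies to all rational numbers $a>1/(p-1)$ close enough to $1/(p-1)$. The filtration being decreasing, $G^{j+}=G^{ea}$ for these $a$. This gives (i), and (ii) follows since $\pi$ divides $\mu$. \qed

\begin{rem}
The scheme $C$ is a subgroup scheme of $G$ in the whole range $w<(p-1)/p$ of \ref{assump}. Indeed, we then have $w/(p-1)<v_p(\mu)$, so by Lemma \ref{separate}(i) a point $g\in G(\Kb)$ satisfies $t(g)=0$ if and only if $t(g)\equiv0\pmod\mu$, that is, if and only if $y(g)\equiv0\pmod\mu$. As the $y_i$ are primitive modulo $p$, the map $y\colon G(\Kb)\to(\OKb/\mu)^n$ is a homomorphism, and the flat scheme $C$ is the schematic closure of its kernel. This homomorphism is the Hodge-Tate map modulo $\mu$, written in coordinates. We thus recover the description of the canonical subgroup as a Hodge-Tate kernel (\cite{Fa}, \cite{Ha1} Theorem 3.1(2)).
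\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} \textsc{A. Abbes} and \textsc{A. Mokrane}, Sous-groupes canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es ab\'eliennes, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{99} (2004), 117--162.

\bibitem{AS} \textsc{A. Abbes} and \textsc{T. Saito}, Ramification of local fields with imperfect residue fields, \emph{Amer. J. Math.} \textbf{124} (2002), 879--920.

\bibitem{AG} \textsc{F. Andreatta} and \textsc{C. Gasbarri}, The canonical subgroup for families of abelian varieties, \emph{Compos. Math.} \textbf{143} (2007), 566--602.

\bibitem{Fa} \textsc{L. Fargues}, La filtration canonique des points de torsion des groupes $p$-divisibles, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{44} (2011), 905--961.

\bibitem{Ga} \textsc{P. Gabriel}, \'Etude infinit\'esimale des sch\'emas en groupes, Expos\'e $\mathrm{VII_A}$ in \emph{Sch\'emas en groupes I} (SGA 3), LNM \textbf{151}, Springer-Verlag (1970).

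\bibitem{Ha1} \textsc{S. Hattori}, Canonical subgroups via Breuil-Kisin modules, \emph{Math. Z.} \textbf{274} (2013), 933--953; arXiv:1012.1110.

\bibitem{Ha2} \textsc{S. Hattori}, Canonical subgroups via Breuil-Kisin modules for $p=2$, \emph{J. Number Theory} \textbf{137} (2014), 142--159; arXiv:1109.4212.

\bibitem{Il} \textsc{L. Illusie}, D\'eformations de groupes de Barsotti-Tate (d'apr\`es A. Grothendieck), \emph{Ast\'erisque} \textbf{127} (1985), 151--198.

\bibitem{Kz} \textsc{N. Katz}, $p$-adic properties of modular schemes and modular forms, in \emph{Modular functions of one variable III}, LNM \textbf{350}, Springer-Verlag (1973).

\bibitem{Lu} \textsc{J. Lubin}, Finite subgroups and isogenies of one-parameter formal Lie groups, \emph{Ann. of Math.} \textbf{85} (1967), 296--302.

\bibitem{Na} \textsc{A. Nath}, Canonical subgroups and perfectoid Shimura varieties, preprint (2026), arXiv:2612.42188.

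\bibitem{Ra} \textsc{J. Rabinoff}, Higher-level canonical subgroups for $p$-divisible groups, \emph{J. Inst. Math. Jussieu} \textbf{11} (2012), 363--419.

\bibitem{Sc} \textsc{P. Scholze}, On torsion in the cohomology of locally symmetric varieties, \emph{Ann. of Math.} \textbf{182} (2015), 945--1066.

\bibitem{Ti} \textsc{Y. Tian}, Canonical subgroups of Barsotti-Tate groups, \emph{Ann. of Math.} \textbf{172} (2010), 955--988; arXiv:math/0606059.

\end{thebibliography}

\end{document}
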